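\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dpt}{dp}
\DeclareMathOperator{\clr}{clr}
\DeclareMathOperator{\Col}{Col}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{An Easton-like Theorem for $L(\Pw(\aleph_\omega))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relative to a strong cardinal, it is consistent with ZFC that $\aleph_\omega$ is a strong limit and that, in the inner model $L(\Pw(\aleph_\omega))$, the power set of $\aleph_\omega$ maps onto $\aleph_{\omega_4}$. So the surjective form of Shelah's bound can fail in that model. More precisely, its ordinal $\Theta$ can be $\alpha^+$ for any prescribed cardinal $\alpha$ of cofinality greater than $\aleph_\omega$.
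\end{abstract}

\paragraph{Introduction.}
A power set which may not be well-orderable can be measured by
\[ \theta(\kappa)=\sup\{\nu\in\Ord \mid \text{some function maps } \Pw(\kappa) \text{ onto } \nu\}. \]
Fernengel and Koepke \cite{FK13,FK16} extended Easton's theorem \cite{Easton} to all infinite cardinals: in ZF, the function $\theta$ need only be weakly increasing with $\theta(\kappa)\geq\kappa^{++}$. With the Axiom of Choice there is a deep further restriction, due to Shelah \cite{ShCA}:
\[ \text{if $\aleph_\omega$ is a strong limit, then } 2^{\aleph_\omega}<\aleph_{\omega_4}. \]

We study the canonical model between these two settings. Suppose that $\aleph_\omega$ is a strong limit in a universe of ZFC, and let $N=L(\Pw(\aleph_\omega))$. Then $N$ satisfies $\mathrm{ZF}+\mathrm{DC}_{\aleph_\omega}$ and contains a well-ordering of the bounded subsets of $\aleph_\omega$. The ordinal $\theta^N(\aleph_\omega)$ is the analogue of the $\Theta$ of $L(\mathbb R)$. Shelah's theorem implies that in $N$ there is no \emph{injection} of $\aleph_{\omega_4}$ into $\Pw(\aleph_\omega)$ (see Section \ref{s:disc}). We show that for surjections there is no bound at all.

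\begin{theorem}\label{main}
Let $V$ be a ground model of $\mathrm{ZFC}+\mathrm{GCH}$ with cardinals $\kappa_0<\kappa_1<\cdots$ such that $\kappa_n$ is $(\kappa_n+3n+1)$-strong. Let $\lambda=\sup_n\kappa_n$, and suppose that $V=L[A]$ for some $A\subseteq\lambda$. Let $\alpha$ be a cardinal with $\cf\alpha>\lambda$. Then there is a generic extension $V[G]\models\mathrm{ZFC}$ such that, with $N=L(\Pw(\lambda))^{V[G]}$,
\begin{enumerate}[i.]
\item in $V[G]$, $\lambda=\aleph_\omega$ and $\lambda$ is a strong limit;
\item $V$ and $N$ have the same cardinals and the same regular cardinals above $\lambda$;
\item in $V[G]$ there is a well-founded relation on $\Pw(\aleph_\omega)$ of rank at least $\alpha$ which is definable with parameters over $H(\aleph_{\omega+1})$;
\item $N\models\theta(\aleph_\omega)=\alpha^+$.
\end{enumerate}
\end{theorem}

The requirement on $\cf\alpha$ is necessary, so the theorem realizes every successor value that is possible when cardinals above $\lambda$ are preserved.

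\begin{corollary}\label{cor}
If $\mathrm{ZFC}$ with a strong cardinal is consistent, then so is $\mathrm{ZFC}$ together with: $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+1}$, and $L(\Pw(\aleph_\omega))\models\theta(\aleph_\omega)>\aleph_{\omega_4}$.
\end{corollary}

Choiceless violations of Shelah's bound were obtained by Apter and Koepke \cite{AK}, by Gitik and Koepke \cite{GK}, and, with Dependent Choice, by Fernengel and Koepke \cite{FK18}. In the symmetric models of \cite{GK,FK13,FK16,FK18} the surjections are adjoined as extra parameters. In $L(\Pw(\aleph_\omega))$ they have to be definable from ordinals and one subset of $\aleph_\omega$. The closest earlier result is by Dimonte \cite{Di}. He introduced the axiom ``generic I0 at $\aleph_\omega$'' and showed that it makes $\theta(\aleph_\omega)$ inaccessible in $L(\Pw(\aleph_\omega))$, but did not prove the axiom consistent. We know of no earlier model in which the bound fails in $L(\Pw(\aleph_\omega))$. Solovay-like models at singular cardinals are studied in \cite{PT,ST}.

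The idea of the proof is as follows. Eventual domination of functions from $\lambda^+$ to $\lambda^+$ is well-founded. Using a variant of this relation, we add a chain of length $\alpha$ whose members are coded by subsets of $\lambda$. For large $\alpha$ this must collapse cardinals in $V[G]$, and the task is to hide the collapse from $N$. A diagonal extender-based forcing attaches a Prikry sequence $t_i$ to each index $i$ in a set of size $\alpha$. The sequence $t_i$ selects one column from each of $\omega$ generic matrices, and these columns code the $i$-th function. The collapse comes from the map which sends the extender generators behind $t_i$ to $i$. We show that generators can be moved without affecting statements about $N$, and that they can be moved far enough to make two isomorphic conditions compatible.

Three ingredients are borrowed. The Prikry forcing, and the identification of conditions whose generators have the same types to a depth tending to infinity, come from Gitik's work on short extenders \cite{Gi96,Gi10}. Threading many subsets of $\aleph_\omega$ through the columns of generic matrices is from \cite{GK}. Coding along a scale, with a condensation argument at limit steps, is due to Jensen \cite{BJW}.

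Section \ref{s:basic} fixes notation, and Section \ref{s:types} contains the combinatorics of one extender. The forcing is defined in Section \ref{s:forcing}, and Section \ref{s:subsets} analyses the subsets of $\lambda$ which it adds. Section \ref{s:sym} proves that $N$ preserves cardinals, and Section \ref{s:theta} computes $\theta^N(\aleph_\omega)$.

\section{Basic notations and facts}\label{s:basic}

Fix $V$, $\kappa_n$, $\lambda$, $A$ and $\alpha$ as in Theorem \ref{main}. As usual we take $V$ to be countable and transitive, and we work in $V$ unless a generic filter is mentioned. ``Almost all $n$'' means all but finitely many, and $<^*$ is eventual domination. A forcing is $\mu$-closed if descending sequences of length less than $\mu$ have lower bounds.

Put $\kappa_{-1}=\omega$, $\mu_n=\kappa_{n-1}^+$ and $\chi_n=\kappa_n^{+(3n+1)}$. Let $R_n$ be the set of inaccessibles in $(\kappa_{n-1},\kappa_n)$. For $\rho\in R_n$ let
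\[ \chi(\rho)=\rho^{+(3n+1)},\qquad \rho^*=\chi(\rho)^+ . \]
For $n\geq2$ fix an extender embedding $j_n:V\to M_n$ with critical point $\kappa_n$ such that ${}^{\kappa_n}M_n\subseteq M_n$ and $V_{\kappa_n+3n+1}\subseteq M_n$. Then $M_n$ computes $\chi_n$ correctly.

Let $\A_n(\gamma)$ be the set of partial functions $h:\gamma\times\mu_n\to\mu_n$ of size less than $\mu_n$, ordered by $\supseteq$. We call them \emph{matrices}, and write $h^\beta$ for the \emph{column} $\xi\mapsto h(\beta,\xi)$. This forcing is $\mu_n$-closed and has the $\mu_n^+$-chain condition.

We use the following case of the free set theorem \cite{Ha}. If $\nu$ is infinite and $F:\nu^{++}\to[\nu^{++}]^{\leq\nu}$, then there is a set of size $\nu^{++}$ such that $\xi'\notin F(\xi)$ for all distinct members $\xi,\xi'$.

For $0<\delta<\lambda^+$ let $\mathcal A_\delta$ be the least $L_\beta[A]$ with $\beta>\lambda$ which satisfies $\mathrm{ZF}^-$ and contains a surjection from $\lambda$ onto $\delta$. It has size $\lambda$. Define $f_\delta\in\prod_n\mu_n$ for $\delta<\lambda^+$ by recursion. Let $f_0$ be constantly $0$. For $\delta>0$ let $f_\delta$ be the $<_{L[A]}$-least function which eventually dominates all $f_\zeta$ with $\zeta<\delta$ and all members of $\mathcal A_\delta\cap\prod_n\mu_n$.

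Let $x=\langle x_n\rangle$ be a sequence, defined for almost all $n$, of partial functions $x_n:\mu_n\to\mu_n$. For $\zeta,\gamma<\lambda^+$ write
\[ x[\zeta]=\gamma \quad\text{iff}\quad x_n(f_\zeta(n))=f_\gamma(n)\text{ for almost all } n . \]
There is at most one such $\gamma$. So $x$ codes a partial function from $\lambda^+$ to $\lambda^+$.

\begin{lemma}\label{cond}
Let $\Omega>\lambda^{++}$ be regular and $z\in L_\Omega[A]$. There is a continuous increasing chain $\langle Y_\xi\mid\xi\leq\lambda\rangle$ of elementary submodels of $L_\Omega[A]$ of size $\lambda$, with $\lambda\cup\{\lambda,A,z\}\subseteq Y_0$, such that the following holds for $\delta_\xi=Y_\xi\cap\lambda^+$ and $\vec\delta_\xi=\langle\delta_\eta\mid\eta\leq\xi\rangle$.
\begin{enumerate}[(a)]
\item $\vec\delta_\xi\in Y_{\xi+1}$ for $\xi<\lambda$.
\item If $\xi\leq\lambda$ is a limit and $\Psi\in Y_\xi$ maps $H(\lambda^+)$ into itself, then $\langle\Psi(\vec\delta_\eta)\mid\eta<\xi\rangle\in\mathcal A_{\delta_\xi}$.
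\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0$ be the Skolem hull of $\lambda\cup\{\lambda,A,z\}$ and $Y_{\xi+1}$ the hull of $Y_\xi\cup\{\vec\delta_\xi\}$. Take unions at limits.

For a limit $\xi$ let $\pi:Y_\xi\to L_\gamma[A]$ be the transitive collapse. It is the identity on $Y_\xi\cap H(\lambda^+)$, and $\pi(\lambda^+)=\delta_\xi$. So $\delta_\xi$ is a cardinal in $L_\gamma[A]$, and hence $L_\gamma[A]\in\mathcal A_{\delta_\xi}$. The sets $\pi[Y_\eta]$, $\eta<\xi$, are produced by the same recursion over $L_\gamma[A]$, starting from $\pi(z)$, and $\delta_\eta=\pi[Y_\eta]\cap\delta_\xi$. This recursion can be carried out in $\mathcal A_{\delta_\xi}$. Finally $\Psi(\vec\delta_\eta)=\pi(\Psi)(\vec\delta_\eta)$.
\end{proof}

\section{Tuples and their types}\label{s:types}

In this section fix $n\geq2$ and write $\kappa,\chi,j$ for $\kappa_n,\chi_n,j_n$. A \emph{tuple} is a function $a:d\to\chi$ with $|d|\leq\kappa_{n-1}$. When we write $a\cup b$, the two domains are disjoint. All notions below are invariant under renaming the elements of domains. For counting purposes we may therefore take domains to be subsets of $\kappa_{n-1}$.

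A \emph{$d$-point} is a pair $u=(\rho,\nu)$ with $\rho\in R_n$ and $\nu:d\to\chi(\rho)$. There are $\kappa$ many of them. Put $u\rs d'=(\rho,\nu\rs d')$. For a tuple $a$ with domain $d$, the function $\bar a:j(i)\mapsto a(i)$ lies in $M_n$ and has domain $j(d)$. Let
\[ U(a)=\{X\mid(\kappa,\bar a)\in j(X)\},\qquad [F]_a=j(F)(\kappa,\bar a). \]
Then $U(a)$ is a $\kappa$-complete ultrafilter on the $d$-points, and restriction projects $U(a\cup b)$ onto $U(a)$. A \emph{matrix function} for $a$ is a function $H$ with domain in $U(a)$ such that $H(\rho,\nu)\in\A_n(\chi(\rho))$. \L o\'s's theorem gives the following, where ``almost every'' refers to $U(a)$.
\begin{enumerate}[(U1)]
\item A function $F$ with $F(\rho,\nu)\in V_\rho$ is constant almost everywhere.
\item $a(i)=a(i')$ iff $\nu(i)=\nu(i')$ almost everywhere.
\item If $H$ is a matrix function, then $[H]_a\in\A_n(\chi)$. For almost every $u=(\rho,\nu)$ we have $H(u)^{\nu(i)}=[H]_a^{a(i)}$ for all $i\in d$. So these columns depend only on $H$ and $U(a)$.
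\end{enumerate}

For $1\leq m\leq n$ let $\tau_m=\kappa^{+(n+2m)}$. Thus $\tau_{m+1}=\tau_m^{++}$ and $\chi=\tau_n^+$.

\begin{definition}
Let $w:e\to\{0,\dots,n\}$. A set $S$ of tuples with domain $e$ is \emph{$w$-large} if for all $Z_1,\dots,Z_n\subseteq\chi$ with $|Z_m|\leq\tau_m$ there is $b\in S$ such that $b(i)\notin Z_m$ whenever $1\leq m\leq w(i)$.

For $k\leq n$ define equivalence relations $\equiv_k$ on the tuples with a given domain $d$. Let $a\equiv_0a'$ iff $U(a)=U(a')$. Let $a\equiv_{k+1}a'$ iff $a\equiv_ka'$ and the following holds for all $e$ and $w$ and every $\equiv_k$-class $K$ of tuples with domain $d\cup e$: the section $K_a=\{b\mid a\cup b\in K\}$ is $w$-large iff $K_{a'}$ is $w$-large.
\end{definition}

By the GCH and induction, $\equiv_k$ has at most $\kappa^{+(k+2)}\leq\tau_1$ classes on each domain. For every triple $(a,K,w)$ as above, with $k\leq n$, such that $K_a$ is not $w$-large, fix sets $Z_1,\dots,Z_n$ witnessing this. Use the same sets for renamed copies of the triple. For $1\leq m\leq n$ let $\cl_m(a)$ consist of
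\begin{itemize}
\item all ordinals below $\chi$ of the form $[F]_{a'}$ with $\ran a'\subseteq\ran a$;
\item all elements of the sets $Z_1,\dots,Z_m$ fixed for triples $(a',K,w)$ with $\ran a'\subseteq\ran a$.
\end{itemize}
Then $|\cl_m(a)|\leq\tau_m$, and $\cl_m(a)$ increases with $m$ and with $\ran a$. The set $\cl_1(a)$ contains $\ran a$. It also contains the index of every nonempty column of $[H]_a$, for any matrix function $H$, since $[H]_a$ has size less than $\kappa$.

The \emph{depth} $\dpt(\beta/a)$ of $\beta<\chi$ over $a$ is the largest $m$ with $\beta\notin\cl_m(a)$, or $0$ if there is none. Outside this section we write $\dpt_n$.

\begin{lemma}\label{forth}
Let $a\cup b$ be a tuple and $w(i)=\dpt(b(i)/a)$.
\begin{enumerate}[(a)]
\item For $k\leq n$, the set $\{b'\mid a\cup b'\equiv_k a\cup b\}$ is $w$-large.
\item If $a\equiv_{k+1}a'$, then there is $b'$ with $a'\cup b'\equiv_k a\cup b$ and $\dpt(b'(i)/a')\geq w(i)$ for all $i$.
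\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the $\equiv_k$-class of $a\cup b$. If $K_a$ were not $w$-large, the fixed witnesses would satisfy $Z_m\subseteq\cl_m(a)$. But $b\in K_a$, and $b(i)\notin\cl_m(a)$ for $m\leq w(i)$. This proves (a). In (b), $K_{a'}$ is then $w$-large too. Apply this to $Z_m=\cl_m(a')$.
\end{proof}

The next lemma produces two copies of $b$, each of which is deep over the other. One unit of depth is lost.

\begin{lemma}\label{free}
Let $H$ be a matrix function for $a\cup b$. There are $b_0,b_1$ with $a\cup b_0\equiv_n a\cup b\equiv_n a\cup b_1$ such that $[H]_{a\cup b_0}$ and $[H]_{a\cup b_1}$ are compatible, and
\[ \dpt(b_\epsilon(i)/a\cup b_{1-\epsilon})\geq\dpt(b(i)/a)-1\qquad(\epsilon<2,\ i\in\dom b). \]
\end{lemma}

\begin{proof}
Let $w(i)=\dpt(b(i)/a)$ and $S=\{b'\mid a\cup b'\equiv_n a\cup b\}$. Call a subset of $S$ \emph{$m$-large} if it is $\min(w,m)$-large. By Lemma \ref{forth}, $S$ is $n$-large.

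Every $m$-large set $T$ has an $m$-large subset of size at most $\tau_m^+$. Indeed, by closing off in $\tau_m^+$ steps we find $Y\subseteq\chi$ of size $\tau_m^+$ such that all test sets $Z_1,\dots,Z_m\subseteq Y$ are avoided, as required, by a member of $T$ with range in $Y$. These members form the subset, since only $Z_l\cap Y$ matters for them.

We prove the following by induction on $m=1,\dots,n$.
\begin{quote}
$(*)_m$ If $S^\eta\subseteq S$ is $m$-large for each $\eta<\kappa$, then there are $b_\eta\in S^\eta$ such that $b_\eta(i)\notin\cl_l(a\cup b_{\eta'})$ whenever $\eta\neq\eta'$, $1\leq l<m$ and $l<w(i)$.
\end{quote}
The case $m=1$ is trivial. Assume $(*)_m$, and let the $S^\eta$ be $(m+1)$-large. Put $e'=\{i\mid w(i)>m\}$ and $\nu=\tau_m^+$. If $|Z|\leq\tau_{m+1}=\nu^+$, then $\{b'\in S^\eta\mid b'[e']\cap Z=\emptyset\}$ is $m$-large. So by recursion on $\xi<\nu^{++}$ we can choose $m$-large sets $T^\eta_\xi\subseteq S^\eta$ of size at most $\nu$ such that the sets
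\[ W_\xi=\bigcup\{b'[e']\mid \eta<\kappa,\ b'\in T^\eta_\xi\} \]
are pairwise disjoint. The set $W'_\xi=\bigcup\{\cl_m(a\cup b')\mid\eta<\kappa,\ b'\in T^\eta_\xi\}$ has size at most $\nu$, so it meets at most $\nu$ of the $W_{\xi'}$. The free set theorem gives distinct ordinals $\xi(\eta)$, $\eta<\kappa$, with $W_{\xi(\eta)}\cap W'_{\xi(\eta')}=\emptyset$ for $\eta\neq\eta'$. Any choice of $b_\eta\in T^\eta_{\xi(\eta)}$ now meets the requirement for $l=m$. Applying $(*)_m$ to these sets proves $(*)_{m+1}$.

Apply $(*)_n$ with all $S^\eta=S$. By the $\mu_n^+$-chain condition, two of the matrices $[H]_{a\cup b_\eta}$ are compatible. The corresponding two tuples are as required.
\end{proof}

\section{The forcing}\label{s:forcing}

The set of \emph{indices} is $I=\alpha\times\lambda^+$. The \emph{colour} of $i=(\xi,\eta)$ is $\clr(i)=\xi$. Given $\rho_m\in R_m$ for $m\leq n$, and with $\rho_{-1}^*=\omega_1$, let
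\[ Q_n=\Col(\rho_{n-1}^*,{<}\rho_n)\times\A_n(\chi(\rho_n)). \]

\begin{definition}
A condition in $P$ is a sequence
\[ p=\bigl(\ell,\ \langle\rho_n,c_n,h_n\rangle_{n<\ell},\ c_\ell,\ t,\ \langle a_n,H_n,C_n\rangle_{n\geq\ell},\ \delta\bigr) \]
with the following properties.
\begin{enumerate}[(P1)]
\item $2\leq\ell<\omega$. For $n<\ell$, $\rho_n\in R_n$ and $(c_n,h_n)\in Q_n$. Moreover $c_\ell\in\Col(\rho_{\ell-1}^*,{<}\kappa_\ell)$.
\item $t$ is a function on a set $E\subseteq I$. Each $t(i)$ is a finite sequence of ordinals below $\lambda$ of length $|t(i)|\geq\ell$. For $n\geq\ell$ the set $d_n=\{i\in E\mid |t(i)|\leq n\}$ has size at most $\kappa_{n-1}$.
\item For $n\geq\ell$, $a_n:d_n\to\chi_n$, and $H_n$ is a matrix function for $a_n$ with domain $X_n\in U(a_n)$. Further, $C_n$ is a function on $R_n$ with $C_n(\rho)\in\Col(\rho^*,{<}\kappa_{n+1})$.
\item There is a \emph{separating function} $\varepsilon:E\to\omega$, which means that each $a_n$ is injective on $\{i\in d_n\mid\varepsilon(i)\leq n\}$.
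\item $\delta<\lambda^+$. For $i\in d_n$ let $g_n(i)$ be the column $[H_n]_{a_n}^{a_n(i)}$. For each $i\in E$, $\dom g_n(i)\subseteq f_\delta(n)$ for almost all $n$.
\end{enumerate}
We call $\ell$ the \emph{length}, $\delta$ the \emph{height}, and $\langle\rho_n,c_n,h_n\rangle_{n<\ell}$ the \emph{lower part} of $p$. Components of $p$ carry a superscript $p$, and $g^p(i)=\langle g^p_n(i)\rangle_n$.

Let $q\leq p$ iff the following hold.
\begin{enumerate}[(O1)]
\item $\ell^q\geq\ell^p$. For $n<\ell^p$, $\rho^q_n=\rho^p_n$ and $h^q_n\supseteq h^p_n$. For $n\leq\ell^p$, $c^q_n\supseteq c^p_n$.
\item $E^q\supseteq E^p$. For $i\in E^p$, $t^q(i)$ extends $t^p(i)$ and has length $\max(|t^p(i)|,\ell^q)$.
\item For $\ell^p\leq n<\ell^q$, the point $u_n=(\rho^q_n,\langle t^q(i)(n)\mid i\in d^p_n\rangle)$ lies in $X^p_n$, and $h^q_n\supseteq H^p_n(u_n)$ and $c^q_{n+1}\supseteq C^p_n(\rho^q_n)$.
\item For $n\geq\ell^q$, $a^q_n\supseteq a^p_n$ and $C^q_n(\rho)\supseteq C^p_n(\rho)$ for all $\rho$. Each $u\in X^q_n$ satisfies $u\rs d^p_n\in X^p_n$ and $H^q_n(u)\supseteq H^p_n(u\rs d^p_n)$.
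\item For each $i\in E^q\setminus E^p$, $\dpt_n(a^q_n(i)/a^p_n)\to\infty$ as $n\to\infty$.
\item $\delta^q\geq\delta^p$. For each $\zeta\in[\delta^p,\delta^q)$ the values $g^q(i)[\zeta]$, $i\in E^p$, are defined. Either they are all $0$, or they are all positive and $\clr(i)<\clr(i')$ implies $g^q(i)[\zeta]<g^q(i')[\zeta]$.
\end{enumerate}
Write $q\leq^*p$ if in addition $p$ and $q$ have the same length and lower part.
\end{definition}

Clause (O4) gives $g^q_n(i)\supseteq g^p_n(i)$ for $n\geq\ell^q$ and $i\in d^p_n$. With the monotonicity of the closures $\cl_m$, this shows that $\leq$ is transitive. Note that $|E|\leq\lambda$, and that $|P|=\alpha^\lambda=\alpha$. Clauses (P4), (P5), (O5) and (O6) are insensitive to changes at finitely many levels $n$. Colours occur only in (O6).

Let $p$ have length $\ell\leq n$. A \emph{stem of length $n$} for $p$ is a sequence
\[ s=\bigl(\langle u_m\rangle_{\ell\leq m<n},\ \langle c_m,h_m\rangle_{m<n}\bigr) \]
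with $u_m=(\rho_m,\nu_m)\in X^p_m$ and $(c_m,h_m)\in Q_m$, where $\rho_m=\rho^p_m$ for $m<\ell$, such that
\begin{itemize}
\item $c_m\supseteq c^p_m$ if $m\leq\ell$, and $c_m\supseteq C^p_{m-1}(\rho_{m-1})$ if $m>\ell$;
\item $h_m\supseteq h^p_m$ if $m<\ell$, and $h_m\supseteq H^p_m(u_m)$ if $m\geq\ell$.
\end{itemize}
The condition $p\cat s\leq p$ has length $n$ and lower part $\langle\rho_m,c_m,h_m\rangle_{m<n}$. Its component $c_n$ is $C^p_{n-1}(\rho_{n-1})$, or $c^p_\ell$ if $n=\ell$. Each $t^p(i)$ is prolonged by the values $\nu_m(i)$ for $|t^p(i)|\leq m<n$. The height and the levels from $n$ on are those of $p$.

Stems of all lengths $n\geq\ell$ exist, since $X^p_m$ contains points with arbitrarily large $\rho<\kappa_m$. There are at most $\kappa_{n-1}$ stems of length $n$, and at most $\chi(\rho)$ of these have $\rho_{n-1}=\rho$. If $q\leq p$ has length $n$, then its lower part and the points in (O3) form a stem $s$ for $p$, and $q\leq^*p\cat s$. We call $s$ the \emph{stem of $q$ over $p$}.

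\begin{lemma}\label{ext}
Let $p\in P$.
\begin{enumerate}[(a)]
\item For every $i\in I$ there is $q\leq^*p$ with $i\in E^q$.
\item Let $\delta^p<\delta'<\lambda^+$ and $n_0\geq\ell^p$. There is $q\leq^*p$ of height $\delta'$ such that $g^q(i)[\delta^p]>0$ for all $i\in E^p$, and such that, apart from the height, only the $H_n$ with $n\geq n_0$ are changed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $i\notin E^p$, let $t(i)$ be any sequence of length $\ell^p$. For $n\geq\ell^p$ choose $a_n(i)$ of depth $n$ over $a^p_n$, and put $H_n(u)=H^p_n(u\rs d^p_n)$. Then $a_n(i)\notin\ran a^p_n$ and $g_n(i)=\emptyset$. So we obtain a condition $q\leq^*p$.

(b) Write $\delta=\delta^p$. Take a separating function $\varepsilon\geq n_0$ so large that $i\in d_n$ and $\dom g_n(i)\subseteq f_\delta(n)<f_{\delta'}(n)$ for all $n\geq\varepsilon(i)$. Let $\gamma(i)<\lambda^+$ be $1$ plus the order type of the set of colours below $\clr(i)$ that occur in $E^p$.

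For $n\geq n_0$ let $d'_n=\{i\in d_n\mid\varepsilon(i)\leq n\}$. By (U2) and (U3), shrink $X_n$ so that for all its points $u=(\rho,\nu)$, $\nu$ is injective on $d'_n$ and $H_n(u)^{\nu(i)}=g_n(i)$ for $i\in d'_n$. Extend each such column to the interval $[f_\delta(n),f_{\delta'}(n))$, writing $f_{\gamma(i)}(n)$ at $f_\delta(n)$ and $0$ elsewhere. This adds fewer than $\mu_n$ entries. The resulting condition $q$ of height $\delta'$ has $g^q(i)[\delta]=\gamma(i)$, and $g^q(i)[\zeta]=0$ for $\delta<\zeta<\delta'$. So (O6) holds.
\end{proof}

Let $G$ be $V$-generic for $P$. It determines a sequence $\langle\rho_n\mid n<\omega\rangle$ and filters $G_n\subseteq Q_n$, generated by the lower parts of its conditions. Each $G_0\times\dots\times G_n$ is $V$-generic. For $i\in I$ put
\[ t_i=\bigcup\{t^p(i)\mid p\in G,\ i\in E^p\}:\omega\to\lambda. \]
Let $x_{i,n}$ be the column with index $t_i(n)$ of the generic matrix given by $G_n$, and let $x_i=\langle x_{i,n}\mid n<\omega\rangle$. Our model is
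\[ N=L(\Pw(\lambda))^{V[G]}. \]
It contains $V=L[A]$ and every $x_i$.

\section{The subsets of $\lambda$}\label{s:subsets}

The following fusion lemma is the only place where Lemma \ref{cond} is needed.

\begin{lemma}\label{fusion}
Let $p\in P$, and let $D_\eta\subseteq P$ be open for $\eta<\lambda$. There is $q\leq^*p$ with the following property. If $s$ is a stem for $q$ of length $n$, $\eta<\kappa_{n-2}$, and some $q'\leq^*q\cat s$ lies in $D_\eta$, then $q\cat s\in D_\eta$.
\end{lemma}

\begin{proof}
Let $\ell=\ell^p$. We build a $\leq^*$-decreasing sequence $\langle p_\xi\mid\xi\leq\lambda\rangle$ with $p_0=p$. The construction is steered by ordinals $\delta_\xi<\lambda^+$, specified below. All choices are $<_{L[A]}$-least.

For $n\geq\ell$, \emph{stage $n$} consists of the steps $\xi<\kappa_{n-1}$ which belong to no earlier stage. At its beginning, list without repetition the pairs $(s,\eta)$, where $s$ is a stem of length $n$ for the current condition and $\eta<\kappa_{n-2}$. Assign them to steps of stage $n$. From then on we change only the height, the levels $m\geq n$, and $C_{n-1}$ (or $c_\ell$ if $n=\ell$), and we add only indices with $|t(i)|\geq n$. So the set of stems of length $n$ stays the same.

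\emph{Successor steps.} Suppose that $(s,\eta)$ is assigned to step $\xi$ of stage $n$, and that some $q'\leq^*p_\xi\cat s$ lies in $D_\eta$. Define $p'$ from $p_\xi$ as follows. Take the height and the levels $m\geq n$ from $q'$. Add the new indices $i$ of $q'$ with their sequences $t^{q'}(i)$. Replace $C_{n-1}(\rho_{n-1})$, or $c_\ell$ if $n=\ell$, by $c^{q'}_n$; here $\rho_{n-1}$ comes from $s$. Then $p'\leq^*p_\xi$ and $p'\cat s=q'$. In all other cases let $p'=p_\xi$. Now use Lemma \ref{ext}(b) with $n_0=n$ to get $p_{\xi+1}\leq^*p'$ of height greater than $\delta_\xi$.

\emph{Limit steps.} Let $p_\xi$ be the union of its predecessors. That is, take the supremum of the heights and the unions of the $t$, $a_m$, $c_\ell$ and $C_m(\rho)$. Let $X_m$ consist of the points whose restrictions lie in all earlier versions of $X_m$, and let $H_m(u)$ be the union of the earlier values at these restrictions.

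For an arbitrary steering sequence such a union might fail to be a condition. Until this happens, $p_{\xi+1}=\Phi(\langle\delta_\eta\mid\eta\leq\xi\rangle)$ for a fixed partial function $\Phi$. Apply Lemma \ref{cond}, with $\Omega$ large, to the pair consisting of $\Phi$ and the map $(r,i)\mapsto g^r(i)$. Use the resulting sequence $\langle\delta_\xi\rangle$. We check by induction that $p_\xi$ is a condition for every limit $\xi\leq\lambda$.

The components $a_m$ and $H_m$ change in at most $\kappa_{m-1}$ steps. Each $C_m(\rho)$ changes in at most $\chi(\rho)<\rho^*$ steps, by the count of stems, and similarly for $c_\ell$. This gives (P1)--(P3). It also shows that $g_m(i)$ is the union of its earlier versions.

For (P4), use a separating function of $p_0$ on $E^{p_0}$. Any other index $i$ first appears in some $p_{\eta+1}$. Choose $\varepsilon(i)$ at least as large as its value under a fixed separating function of $p_{\eta+1}$. By (O5), we can also choose it so that $a_m(i)\notin\ran a^{p_\eta}_m$ for all $m\geq\varepsilon(i)$ with $i\in d_m$. Then $\varepsilon$ is separating.

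For (P5), note that $p_{\eta+1}\in Y_{\eta+1}$ for $\eta<\xi$. So the height of $p_{\eta+1}$ lies between $\delta_\eta$ and $\delta_{\eta+1}$, and $p_\xi$ has height $\delta_\xi$. Also $E^{p_\xi}\subseteq Y_\xi$. Fix $i\in E^{p_\xi}$. The function $\Psi(v)=g^{\Phi(v)}(i)$, with value $\emptyset$ where this is undefined, belongs to $Y_\xi$. By Lemma \ref{cond}(b), $\langle g^{p_{\eta+1}}(i)\mid\eta<\xi\rangle\in\mathcal A_{\delta_\xi}$. Hence $g^{p_\xi}(i)\in\mathcal A_{\delta_\xi}$. Each $\dom g^{p_\xi}_m(i)$ is bounded in $\mu_m$, so $f_{\delta_\xi}$ eventually dominates the bounds. This is (P5).

Moreover $p_\xi\leq^*p_\eta$ for $\eta<\xi$, because each instance of (O5) and (O6) is already settled by some $p_{\eta'}$ with $\eta'<\xi$.

Let $q=p_\lambda$, and let $s$, $\eta$, $q'$ be as in the statement. The pair $(s,\eta)$ was assigned to a step $\xi$, and $q'\leq^*q\cat s\leq^*p_\xi\cat s$. So the condition $p'$ chosen at that step has $p'\cat s\in D_\eta$. Since $q\cat s\leq p'\cat s$ and $D_\eta$ is open, $q\cat s\in D_\eta$.
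\end{proof}

Call a stem $s$ \emph{true} if it agrees with $G$. This means that each of its pairs $(c_m,h_m)$ lies in $G_m$, and each of its points $u_m$ is $(\rho_m,\langle t_i(m)\mid i\in d\rangle)$ for the appropriate $d$. If $q'\leq q$ are in $G$, then the stem of $q'$ over $q$ is true. Conversely, if $s$ is a true stem for $q\in G$, then $q\cat s\in G$. Indeed, any $q'\leq q$ in $G$ which is long enough, and whose lower part extends the pairs in $s$, satisfies $q'\leq q\cat s$.

A \emph{code} is a set $\sigma\in V$ of at most $\lambda$ many pairs $(\eta,s)$, where $\eta<\lambda$ and $s$ is a stem for some condition. Its \emph{support} is the set of indices occurring in it. Put
\[ y_\sigma=\{\eta\mid(\eta,s)\in\sigma\text{ for some true }s\}, \]
and let $\dot y_\sigma$ be the canonical name for this set.

\begin{lemma}\label{codes}
In $V[G]$, every subset of $\lambda$ is $y_\sigma$ for some code $\sigma$. The cardinal $\lambda^+$ is preserved.
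\end{lemma}

\begin{proof}
Let $\dot y$ name a subset of $\lambda$, and let $D_\eta$ be the set of conditions forcing $\eta\in\dot y$. By density, $G$ contains a condition $q$ as in Lemma \ref{fusion}. Let $\sigma$ consist of the pairs $(\eta,s)$ such that $s$ is a stem for $q$ and $q\cat s\in D_\eta$. Then $y_\sigma\subseteq\dot y^G$. If $\eta\in\dot y^G$, take $q'\leq q$ in $G\cap D_\eta$ of some length $n$ with $\eta<\kappa_{n-2}$. Its stem $s$ over $q$ is true, and $q\cat s\in D_\eta$. So $\eta\in y_\sigma$.

Now let $\dot F$ name a function from $\lambda$ to the ordinals, and let $D_\eta$ be the set of conditions deciding $\dot F(\eta)$. The same argument gives $q\in G$ such that each value is decided by some $q\cat s\in G$. There are only $\lambda$ many stems for $q$. So the range of $\dot F^G$ is covered by a set of size $\lambda$ in $V$.
\end{proof}

\begin{lemma}\label{bounded}
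Every bounded subset of $\lambda$ in $V[G]$ lies in $V[G_0\times\dots\times G_{\ell-1}]$ for some $\ell$.
\end{lemma}

\begin{proof}
Let $p\Vdash\dot y\subseteq\gamma$ with $\gamma<\lambda$. We may assume $\gamma\leq\kappa_{\ell-2}$, where $\ell=\ell^p$. Let $D_\eta$ be the set of conditions forcing $\eta\in\dot y$, and take $q\leq^*p$ from Lemma \ref{fusion}.

Let $s$ be a stem for $q$ of length $n$, and let $\eta<\gamma$ be such that $q\cat s\notin D_\eta$. Let $B(s,\eta)$ be the set of $u\in X^q_n$ for which $s$ can be continued by $u$ and some pair $(c(u),h(u))$ to a stem $s'$ of length $n+1$ with $q\cat s'\in D_\eta$. We claim that $B(s,\eta)\notin U(a^q_n)$.

Otherwise, by (U1), $c(u)$ has a constant value $c$ on a subset $B\in U(a^q_n)$ of $B(s,\eta)$. Obtain $q'$ from $q\cat s$ by putting $c_n=c$ and $H_n=\langle h(u)\mid u\in B\rangle$. Then $q'\leq^*q\cat s$. Every extension of $q'$ of length greater than $n$ lies below one of the conditions $q\cat s'\in D_\eta$. So $q'$ forces $\eta\in\dot y$. By the choice of $q$ we get $q\cat s\in D_\eta$, a contradiction.

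For each $n$ remove from $X^q_n$ the at most $\kappa_{n-1}$ null sets $B(s,\eta)$. This gives $q^*\leq^*q$, and by density we may assume $q^*\in G$. Let $\eta\in\dot y^G$, and take $q'\leq q^*$ in $G\cap D_\eta$ with stem $s$ over $q$. Then $q\cat s\in D_\eta$. The points of $s$ avoid the removed sets. So by downward induction $q\cat(s\rs m)\in D_\eta$ for every $m\geq\ell$ up to the length of $s$. Hence $\eta\in\dot y^G$ iff $q\cat s\in D_\eta$ for some true stem $s$ of length $\ell$. This defines $\dot y^G$ in $V[G_0\times\dots\times G_{\ell-1}]$.
\end{proof}

\begin{lemma}\label{alephomega}
In $V[G]$, $\lambda=\aleph_\omega$ and $\lambda$ is a strong limit.
\end{lemma}

\begin{proof}
The forcing $Q_0\times\dots\times Q_m$ has size $\chi(\rho_m)$, and every finite product of later factors is $\rho_m^*$-closed. By Lemma \ref{bounded} and Easton's lemma, all subsets of $\chi(\rho_m)$ in $V[G]$ lie in $V[G_0\times\dots\times G_m]$. So in $V[G]$, $\rho_m^*$ is a cardinal and $2^{\chi(\rho_m)}=\rho_m^*$. The cardinals strictly between $\rho_{m-1}^*$ and $\rho_m$ are collapsed, and $[\rho_m,\rho_m^*]$ contains only finitely many cardinals. Finally $\lambda=\sup_m\rho_m^*$.
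\end{proof}

\section{Symmetry and approximation}\label{s:sym}

An \emph{$N$-statement} is a statement $N\models\varphi(\dot y_\sigma,\vec\gamma)$, where $\sigma$ is a code and $\vec\gamma$ are ordinals. By Lemma \ref{codes}, the set $\Pw(\lambda)^{V[G]}$ is determined by the \emph{data} $\langle\rho_n,G_n\mid n<\omega\rangle$ and $\langle t_i\mid i\in I\rangle$. Hence so is the truth of every $N$-statement.

We use two kinds of symmetry. First, any permutation $\pi$ of $I$ acts on conditions and codes by renaming indices. If $\pi$ preserves colours, it is an automorphism of $P$. If it also fixes the support of $\sigma$ pointwise, then $p$ and $\pi p$ force the same $N$-statements about $\dot y_\sigma$.

Second, we may change the tuples. Replacing each $a_n$ in a condition by an $\equiv_0$-equivalent tuple gives a condition with the same sequences $g(i)$, by (U2) and (U3). Write $p\sim q$ if $p$ and $q$ differ at most in their tuples, and there are $k_n\leq n$ with $k_n\to\infty$ such that $a^p_n\equiv_{k_n}a^q_n$ for all $n\geq\ell^p$.

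\begin{lemma}\label{equiv}
If $p\sim q$, then $p$ and $q$ force the same $N$-statements.
\end{lemma}

\begin{proof}
We first show that for every $p'\leq p$ there are $p''\leq p'$ and $q''\leq q$ with $p''\sim q''$. Take $p''\leq p'$ so long that $k_n\geq1$ for all $n\geq\ell^{p''}$. For these $n$ write $a^{p''}_n=a^p_n\cup b_n$. Lemma \ref{forth}(b) gives $b'_n$ with
\[ a^q_n\cup b'_n\equiv_{k_n-1}a^p_n\cup b_n,\qquad \dpt_n(b'_n(i)/a^q_n)\geq\dpt_n(b_n(i)/a^p_n). \]
Let $q''$ be $p''$ with the tuples $a^q_n\cup b'_n$. Then $p''\sim q''$. Also $q''\leq q$: the inequality gives (O5), and the other clauses carry over from $p''\leq p$. The same holds with the roles of $p$ and $q$ exchanged.

Suppose that $p$ forces an $N$-statement and $q$ does not. Then there are $p_0\sim q_0$ which force it and its negation, respectively. Going back and forth, build descending sequences $p_k\sim q_k$ such that each sequence meets every dense open set in $V$. They generate two generic filters with the same data, since $p_k$ and $q_k$ differ only in their tuples. This is a contradiction.
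\end{proof}

In the next lemma $\pi$ need not preserve colours.

\begin{lemma}\label{amalg}
Let $p\leq r$. Let $\pi$ be a permutation of $I$ which fixes $E^r$ pointwise, such that $E^p\cap\pi[E^p]=E^r$. Then there are compatible conditions $p_0\sim p$ and $p_1\sim\pi p$.
\end{lemma}

\begin{proof}
For $n\geq\ell^p$ write $a^p_n=a^r_n\cup b_n$. Apply Lemma \ref{free} to $a^r_n$, $b_n$ and $H^p_n$ to get $b_{n,0}$ and $b_{n,1}$. Let $p_0$ be $p$ with the tuples $a^r_n\cup b_{n,0}$. Let $p_1$ be the image under $\pi$ of $p$ with the tuples $a^r_n\cup b_{n,1}$. Then $p_0\sim p$ and $p_1\sim\pi p$.

Define $q$ with the same length, height, lower part, $c_\ell$ and $C_n$ as $p$, and with
\[ t^q=t^{p_0}\cup t^{p_1},\qquad a^q_n=a^{p_0}_n\cup a^{p_1}_n . \]
Let $X^q_n$ be the set of points $u$ for which the two matrices $H^{p_\epsilon}_n(u\rs d^{p_\epsilon}_n)$, $\epsilon<2$, are defined and compatible, and let $H^q_n(u)$ be their union. By Lemma \ref{free} and \L o\'s's theorem, $X^q_n\in U(a^q_n)$. So (P1)--(P3) hold.

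By (O5) for $p\leq r$ and the inequality in Lemma \ref{free},
\begin{equation}\label{deep}
\dpt_n(a^q_n(i)/a^{p_\epsilon}_n)\to\infty\qquad\text{for }\epsilon<2\text{ and }i\in E^q\setminus E^{p_\epsilon}.
\end{equation}
For such $i$ and almost all $n$, the ordinal $a^q_n(i)$ therefore lies outside $\cl_1(a^{p_\epsilon}_n)$. So it is not a value of $a^{p_\epsilon}_n$, and its column in $[H^{p_\epsilon}_n]_{a^{p_\epsilon}_n}$ is empty. The first fact gives (P4): take $\varepsilon$ above separating functions for $p_0$ and $p_1$, and above these finitely many exceptional $n$. The second fact gives $g^q_n(i)=g^{p_{1-\epsilon}}_n(i)$ for almost all $n$. For $i\in E^r$ we have $g^q_n(i)=g^{p_0}_n(i)\cup g^{p_1}_n(i)$. So (P5) holds, and $q$ is a condition.

Finally $q\leq p_0$ and $q\leq p_1$. Clauses (O1)--(O4) hold by construction, (O5) is (\ref{deep}), and (O6) is vacuous because the heights are equal.
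\end{proof}

These two lemmas show that $N$ is approximated by $V$ as if the forcing had the $\lambda^{++}$-chain condition.

\begin{lemma}\label{approx}
Let $F\in N$ be a function from an ordinal $\beta$ to the ordinals. There is $F'\in V$ such that $F(\xi)\in F'(\xi)$ and $|F'(\xi)|^V\leq\lambda^+$ for all $\xi<\beta$.
\end{lemma}

\begin{proof}
Every element of $L(\Pw(\lambda))$ is definable there from ordinals and one subset of $\lambda$. By Lemma \ref{codes}, $F$ is defined in $N$ by a formula $\varphi$ from ordinals and some $y_\sigma$. Choose $r\in G$ which forces that this definition yields a function $\dot F:\beta\to\Ord$. By Lemma \ref{codes} and its proof, we may assume that $E^r$ contains the support of $\sigma$. Put
\[ F'(\xi)=\{\gamma\mid\exists p\leq r\ \ p\Vdash\dot F(\xi)=\gamma\}. \]
Here ``$\dot F(\xi)=\gamma$'' is the $N$-statement that $\varphi$ defines a function with value $\gamma$ at $\xi$.

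Suppose that $F'(\xi)$ has $\lambda^{++}$ elements, and choose a witnessing condition for each. Up to permutations of $I$ which fix $E^r$ pointwise, there are only $2^\lambda=\lambda^+$ conditions. So two witnesses $p$ and $q$, for distinct values $\gamma$ and $\gamma'$, satisfy $q=\pi p$ for such a permutation $\pi$. Every colour has $\lambda^+$ indices. So after applying to $q$ a colour-preserving permutation which fixes $E^r$ pointwise, we may assume $E^p\cap E^q=E^r$. This does not change the value forced by $q$.

Lemma \ref{amalg} gives compatible $p_0\sim p$ and $p_1\sim q$. By Lemma \ref{equiv} they force $\dot F(\xi)=\gamma$ and $\dot F(\xi)=\gamma'$, respectively. This is a contradiction.
\end{proof}

Thus every regular cardinal $\geq\lambda^{++}$ of $V$ is regular in $N$. By Lemma \ref{codes} the same is true of $\lambda^+$. As $V\subseteq N$, this proves part ii of Theorem \ref{main}. Part i is Lemma \ref{alephomega}.

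\section{The value of $\theta(\aleph_\omega)$}\label{s:theta}

Work in $V[G]$. For sequences $x,x'$ of partial functions as in Section \ref{s:basic}, write $x\prec x'$ if
\begin{itemize}
\item for all sufficiently large $\zeta<\lambda^+$, either $x[\zeta]=x'[\zeta]=0$ or $0<x[\zeta]<x'[\zeta]$, and
\item the second alternative holds for unboundedly many $\zeta$.
\end{itemize}
A pairing function identifies such sequences with subsets of $\lambda$. The sequence $\langle f_\delta\mid\delta<\lambda^+\rangle$ is definable over $L_{\lambda^+}[A]$ from $A$ and $\langle\kappa_n\mid n<\omega\rangle$. So $\prec$ is definable with parameters over $H(\lambda^+)$, and it belongs to $N$.

\begin{lemma}\label{chain}
The relation $\prec$ is well-founded. If $\clr(i)<\clr(i')$, then $x_i\prec x_{i'}$.
\end{lemma}

\begin{proof}
Suppose that $x^{k+1}\prec x^k$ for all $k<\omega$. Since $\lambda^+$ is regular, there is $\zeta$ beyond all the countably many thresholds with $x^0[\zeta]>0$. Then $\langle x^k[\zeta]\mid k<\omega\rangle$ is a strictly decreasing sequence of ordinals, which is impossible.

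Next we show that if $q\in G$ and $i\in E^q$, then $g^q_n(i)\subseteq x_{i,n}$ for almost all $n$. By (U3) and density there is $q'\leq q$ in $G$ such that $H^{q'}_n(u)^{\nu(i)}=g^{q'}_n(i)$ for all $n\geq|t^{q'}(i)|$ and all $u=(\rho,\nu)\in X^{q'}_n$. By (O3), the generic matrix at such a level $n$ extends $H^{q'}_n(u)$ for a point $u$ with $\nu(i)=t_i(n)$. Hence $g^q_n(i)\subseteq g^{q'}_n(i)\subseteq x_{i,n}$.

It follows that $x_i[\zeta]=g^q(i)[\zeta]$ whenever the right side is defined. Now let $\clr(i)<\clr(i')$, and take $p\in G$ with $i,i'\in E^p$, using Lemma \ref{ext}(a). By Lemma \ref{ext}(b), $G$ contains extensions of $p$ of arbitrarily large height below $\lambda^+$. So by (O6), one of the two alternatives holds for $x_i,x_{i'}$ at every $\zeta\geq\delta^p$. By Lemma \ref{ext}(b) and density, the second one holds unboundedly often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts iii and iv]
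By Lemma \ref{chain}, $\langle x_{(\xi,0)}\mid\xi<\alpha\rangle$ is a $\prec$-increasing chain in $V[G]$. So $\prec$ has rank at least $\alpha$, which is part iii. The rank function of $\prec$ belongs to $N$, and its range is an ordinal $\geq\alpha$. Hence in $N$ the set $\Pw(\lambda)$ maps onto $\alpha$, and so onto every nonzero ordinal below $\alpha^+$.

On the other hand, $|P|=\alpha$, so $\alpha^+$ remains a cardinal in $V[G]$. There are only $\alpha^\lambda=\alpha$ codes. By Lemma \ref{codes}, not even $V[G]$ contains a surjection from $\Pw(\lambda)$ onto $\alpha^+$. Thus $\theta^N(\lambda)=\alpha^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If a strong cardinal is consistent, then it is consistent with the GCH. By reflection there is a sequence $\langle\kappa_n\mid n<\omega\rangle$ below it with the required degrees of strength. Let $A\subseteq\lambda$ code $V_\lambda$. Then $L[A]$ contains the witnessing extenders. It satisfies the GCH, below $\lambda$ because it contains $V_\lambda$, and from $\lambda$ on by condensation.

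Apply Theorem \ref{main} to $L[A]$ with $\alpha=\aleph_{\lambda^+}$. By parts i and ii, $\alpha$ is still $\aleph_{\lambda^+}$ in $N$, which is greater than $\aleph_{\omega_4}^N$. Finally force with $\Col(\lambda^+,2^\lambda)$. This gives $2^{\aleph_\omega}=\aleph_{\omega+1}$ and adds no subsets of $\lambda$, so it does not change $N$.
\end{proof}

\section{Discussion and remarks}\label{s:disc}

The hypothesis $\cf\alpha>\lambda$ cannot be dropped; the argument is as in \cite[Section 2]{FK18}. Suppose that $V\subseteq N$, where $N$ is the $L(\Pw(\lambda))$ of a model of ZFC, and that $N$ has a surjection from $\Pw(\lambda)$ onto $\alpha$. Subsets of $\lambda$ code $\lambda$-sequences of subsets of $\lambda$. So $N$ also has a surjection from $\Pw(\lambda)$ onto $({}^\lambda\alpha)^V$. If $\cf^V\alpha\leq\lambda$, this set has size at least $\alpha^+$ in $V$. Then $\theta^N(\lambda)>(\alpha^+)^V$.

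Surjections cannot be replaced by injections. Suppose that $\aleph_\omega$ is a strong limit, and that $N=L(\Pw(\aleph_\omega))$ contains an injection of $\aleph_{\omega_4}^N$ into $\Pw(\aleph_\omega)$. Code it, together with an enumeration of the bounded subsets of $\aleph_\omega$, by a set of ordinals $B\in N$. Then $L[B]$ is a model of ZFC in which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}\geq\aleph_{\omega_4}$. This contradicts Shelah's theorem.

Countable cofinality is essential as well. Shelah \cite{Sh497} proved that $L(\Pw(\lambda))$ satisfies the Axiom of Choice whenever $\lambda$ is a singular strong limit of uncountable cofinality. So the ZFC bounds at $\aleph_{\omega_1}$ do hold in $L(\Pw(\aleph_{\omega_1}))$.

Two features of the picture in \cite{Di} are not reached here. The generic matrices violate the GCH below $\aleph_\omega$, and our values of $\theta^N(\aleph_\omega)$ are successor cardinals. We leave open whether Corollary \ref{cor} holds with the full GCH, and whether $\theta(\aleph_\omega)$ can be inaccessible in $L(\Pw(\aleph_\omega))$ while $\aleph_\omega$ is a strong limit.

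\begin{thebibliography}{99}

\bibitem{AK} A.~W. Apter and P. Koepke, \emph{The consistency strength of choiceless failures of SCH}, J. Symbolic Logic 75 (2010), 1066--1080.

\bibitem{BJW} A. Beller, R. Jensen and P. Welch, \emph{Coding the Universe}, London Math. Soc. Lecture Note Series 47, Cambridge University Press, 1982.

\bibitem{Di} V. Dimonte, \emph{Generic I0 at $\aleph_\omega$}, Math. Logic Quarterly 64 (2018); arXiv:1609.07970.

\bibitem{Easton} W.~B. Easton, \emph{Powers of regular cardinals}, Ann. Math. Logic 1 (1970), 139--178.

\bibitem{FK13} A. Fernengel and P. Koepke, \emph{An Easton-like theorem for Zermelo-Fraenkel set theory without choice (preliminary report)}, arXiv, 2013.

\bibitem{FK16} A. Fernengel and P. Koepke, \emph{An Easton-like theorem for Zermelo-Fraenkel set theory without choice}, arXiv:1607.00205.

\bibitem{FK18} A. Fernengel and P. Koepke, \emph{An Easton-like theorem for Zermelo-Fraenkel set theory with the Axiom of Dependent Choice}, arXiv:1812.00960.

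\bibitem{Gi96} M. Gitik, \emph{Blowing up the power of a singular cardinal}, Ann. Pure Appl. Logic 80 (1996), 17--33.

\bibitem{Gi10} M. Gitik, \emph{Prikry-type forcings}, in: Handbook of Set Theory, Springer, 2010, 1351--1447.

\bibitem{GK} M. Gitik and P. Koepke, \emph{Violating the singular cardinals hypothesis without large cardinals}, Israel J. Math. 191 (2012), 901--922.

\bibitem{Ha} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. 50 (1961), 123--128.

\bibitem{PT} A. Poveda and S. Thei, \emph{Combinatorics in higher Solovay models}, arXiv:2509.18991.

\bibitem{ShCA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Sh497} S. Shelah, \emph{Set theory without choice: not everything on cofinality is possible}, Arch. Math. Logic 36 (1997), 81--125.

\bibitem{ST} C. Straffelini and S. Thei, \emph{Higher Solovay models}, arXiv:2507.19129.

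\end{thebibliography}

\end{document}
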